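\documentclass[12pt]{amsart}

\usepackage{a4,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title{Holomorphic subdirect products of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pairwise independent holomorphic maps from a compact K\"ahler manifold onto curves of genus at least $2$ determine a subgroup of a direct product of surface groups. We show that this subgroup need not be virtually coabelian. The counterexample comes from fibrations of a finite cover of a ball quotient of Hirzebruch. It also yields a smooth surface in a product of curves with the same property.
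In general, we prove that the only obstruction to being virtually coabelian is a quadratic relation between $1$-forms on finite covers of the curves. Such a relation involves at least $3n-1$ curves if any $n$ of the maps are independent. In particular, a K\"ahler group that is a full subdirect product of at most four surface groups is virtually coabelian.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \emph{surface group} is the fundamental group of a compact Riemann surface of genus at least $2$. A subgroup $G$ of a direct product $\Pi=\Gamma_1\times\dots\times\Gamma_r$ of surface groups is \emph{virtually coabelian} if
\[ [\Delta_1,\Delta_1]\times\dots\times[\Delta_r,\Delta_r]\leq G \]
for some subgroups $\Delta_i$ of finite index in $\Gamma_i$. Up to finite index, $G$ is then the kernel of a homomorphism from $\Delta_1\times\dots\times\Delta_r$ to an abelian group.

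Subgroups of $\Pi$ arise naturally in complex geometry. If $X$ is a compact K\"ahler manifold and $f_i\colon X\to S_i$ are holomorphic maps onto curves with $\pi_1(S_i)=\Gamma_i$, then $f=(f_1,\dots,f_r)$ maps $\pi_1(X)$ onto a subgroup $G(f)$ of $\Pi$. To exclude diagonal subgroups and the like, we assume that $f$ is \emph{independent}, meaning that $(f_i,f_j)\colon X\to S_i\times S_j$ is onto whenever $i\neq j$. Distinct fibrations of $X$ always have this property.

Delzant and Gromov \cite{DG} asked which subgroups of $\Pi$ are K\"ahler groups, and which ones come from subvarieties of a product of curves. Llosa Isenrich \cite{LI1,LI2} studied both questions through the more general problem of describing the groups $G(f)$. It is known that:
\begin{itemize}[itemsep=1mm,leftmargin=7mm]
\item many kernels of homomorphisms $\Pi\to\Z^{2k}$ are K\"ahler and of the form $G(f)$ \cite{DPS,LI1};
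\item $G(f)$ is virtually coabelian if $r\leq 3$ \cite{LI2};
\item a K\"ahler full subdirect product of type $F_k$ with $k>r/2$ is virtually coabelian \cite{LI1}.
\end{itemize}
As far as we know, all examples found so far are virtually coabelian, and the following question has remained open:
\begin{equation} \label{eq:question}
\text{Is $G(f)$ virtually coabelian for every independent $f$?}
\end{equation}
We show that the answer is no.

Our starting point is the description of subdirect products by Mayr and Ru\v{s}kuc \cite[Theorem 4.1]{MR}. In a congruence permutable variety, the projections onto pairs of factors determine higher commutators, and the subdirect product can be recovered from its image modulo these commutators. For groups this principle goes back to \cite{BM,BHMS}. It turns \eqref{eq:question} into a question about a nilpotent group, which we show is decided in the second layer of the lower central series. The obstruction found there is a quadratic identity between $1$-forms, a compact analogue of the five-term relation for the dilogarithm. We produce such identities on arithmetic ball quotients by counting Hecke operators.

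In our counterexample the homomorphism $\pi_1(X)\to G(f)$ is not injective. So we do not settle the narrower form of \eqref{eq:question} in which $G(f)$ is itself required to be a K\"ahler group. For that form we obtain a positive answer when there are at most four factors.

Section \ref{sec:prelim} collects background on subdirect products, maps to curves and ball quotients. In Section \ref{sec:quad} we characterize the independent $f$ for which $G(f)$ is virtually coabelian (Theorem \ref{thm:criterion}). The characterization is applied in Section \ref{sec:few} to give positive answers for few factors (Theorem \ref{thm:few} and Corollary \ref{cor:kahler}). Section \ref{sec:ball} contains the negative answer to \eqref{eq:question} (Theorem \ref{thm:main}, Example \ref{exa:hirz} and Corollary \ref{cor:smooth}).

\section{Preliminaries} \label{sec:prelim}

\subsection{Subdirect products}

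We write $\Gamma=\gamma_1\Gamma\geq\gamma_2\Gamma\geq\cdots$ for the lower central series of a group $\Gamma$. Let $\Pi=\Gamma_1\times\dots\times\Gamma_r$ with $r\geq2$. We denote the projections by $p_i$ and regard each $\Gamma_i$ as a subgroup of $\Pi$. A subgroup $G\leq\Pi$ is \emph{subdirect} if $p_i(G)=\Gamma_i$ for all $i$, and \emph{full} if $G\cap\Gamma_i\neq1$ for all $i$. It is \emph{virtually surjective on pairs} if its projection to each $\Gamma_i\times\Gamma_j$, $i\neq j$, has finite index. If the $\Gamma_i$ are finitely presented, then the last property implies that $G$ is finitely presented \cite[Theorem A]{BHMS}.

We need the commutator theorem of Mayr and Ru\v{s}kuc only for groups, where it has a short proof.

\begin{lem}[{\cite[Theorem 4.1(a)]{MR}, see also \cite{BHMS}}] \label{lem:comm}
Let $G\leq\Pi$ be subdirect and virtually surjective on pairs. For each $j$ the group
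\[ \Delta_j:=\bigcap_{i\neq j}p_j(G\cap\ker p_i) \]
is normal of finite index in $\Gamma_j$, and $\gamma_{r-1}\Delta_j\leq G$.
\end{lem}

\begin{proof}
Each $p_j(G\cap\ker p_i)$ is normal and of finite index by the two hypotheses. Given $a_i\in\Delta_j$ for $i\neq j$, choose $g_i\in G\cap\ker p_i$ with $p_j(g_i)=a_i$. The iterated commutator of the $r-1$ elements $g_i$ is trivial in all coordinates other than $j$. In coordinate $j$ it is the iterated commutator of the $a_i$. Such commutators generate $\gamma_{r-1}\Delta_j$.
\end{proof}

\subsection{Maps to curves} \label{sub:maps}

Throughout, $X$ is a compact connected K\"ahler manifold. A \emph{family} on $X$ is a tuple $f=(f_1,\dots,f_r)$, $r\geq2$, of holomorphic maps $f_i\colon X\to S_i$ onto compact Riemann surfaces of genus at least $2$. We fix a base point of $X$ and put $\Gamma_i:=\pi_1(S_i)$ and $G(f):=f_*\pi_1(X)\leq\Pi$. For $n\geq2$ we call $f$ \emph{$n$-independent} if $X\to\prod_{i\in I}S_i$ is onto whenever $|I|\leq n$. So independent means $2$-independent.

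Under a surjective holomorphic map between compact connected complex manifolds, the image of the fundamental group has finite index. Hence $G(f)$ is virtually surjective on pairs if $f$ is independent. A \emph{fibration} is a surjective holomorphic map with connected fibres. It is surjective on fundamental groups. If $f_i$ is a fibration and $(f_i,f_j)$ is not onto, then $f_j$ is constant on the fibres of $f_i$ and so factors through $f_i$.

A \emph{finite cover} of $f$ is a family $f'$ of lifts $f_i'\colon X'\to S_i'$ of the $f_i$ to connected finite unramified covers of $X$ and of the $S_i$. With compatible base points, $G(f')$ has finite index in $G(f)$. If $f$ is $n$-independent, then so is $f'$. We call $f$ \emph{conilpotent} if $G(f)$ is subdirect and contains $\gamma_c\Pi$ for some $c$.

\begin{lem} \label{lem:cover}
Every independent family has a conilpotent finite cover.
\end{lem}

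\begin{proof}
After lifting each $f_i$ to the cover of $S_i$ with fundamental group $p_i(G(f))$, we may assume that $G(f)$ is subdirect. Take $\Delta_j$ as in Lemma \ref{lem:comm} and let $G':=G(f)\cap\prod_j\Delta_j$. Let $X'$ correspond to the preimage of $G'$ in $\pi_1(X)$, and let $S_j'$ correspond to $p_j(G')$. Then $G(f')=G'$ is subdirect in $\prod_jp_j(G')$, and it contains $\gamma_{r-1}\Delta_j\geq\gamma_{r-1}p_j(G')$ for all $j$.
\end{proof}

We write $H^1(X)$ for $H^1(X;\C)=\mathrm{Hom}(\pi_1(X),\C)$. By the Hodge decomposition, every class is represented by a unique sum of a holomorphic and an antiholomorphic $1$-form. We identify the class with this form. The identification commutes with pullback along holomorphic maps.

\subsection{Ball quotients} \label{sub:ball}

Let $F\neq\Q$ be a totally real number field with ring of finite adeles $\Af$, and let $E$ be a totally imaginary quadratic extension of $F$. Fix a Hermitian form on $E^3$ that has signature $(2,1)$ at one real place of $F$ and is definite at the others. Let $\U$ and $\SU$ be its unitary and special unitary groups, viewed as algebraic groups over $F$. Through the indefinite place, $\U(F)$ acts on the unit ball $\B\subseteq\C^2$. It acts on forms by $\delta\omega:=(\delta^{-1})^*\omega$.

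A subgroup $\Lambda\leq\U(F)$ is a \emph{congruence subgroup} if it contains $\U(F)\cap K$ with finite index for some compact open subgroup $K\leq\U(\Af)$. If moreover its image in $\mathrm{PU}(2,1)$ is torsion-free, then $\Lambda\backslash\B$ is a smooth projective surface, which we call a \emph{congruence ball quotient}.

We use two standard facts. First, $\SU(F)$ is dense in $\SU(\Af)$ by strong approximation \cite[Theorem 7.12]{PR}. Second, at each of the infinitely many finite places $v$ of $F$ that split in $E$ we have $\U(F_v)\cong\GL_3(F_v)$ and $\SU(F_v)\cong\SL_3(F_v)$.

\section{Quadratic relations} \label{sec:quad}

For a compact Riemann surface $S$, let $Z(S)$ be the space of antisymmetric tensors
\[ \eta=\sum_t\alpha_t\otimes\beta_t\in H^1(S)\otimes H^1(S)\quad\text{with}\quad\int_S\sum_t\alpha_t\wedge\beta_t=0. \]
We also view $\eta$ as the alternating form $\eta(a,b)=\sum_t\alpha_t(a)\beta_t(b)$ on $\Gamma=\pi_1(S)$. The commutator map identifies $\gamma_2\Gamma/\gamma_3\Gamma$ with $\bigwedge^2H_1(S;\Z)$ modulo the class of the surface relator. The integral above is, up to a non-zero factor, the value of $\eta$ on this class. Hence
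\begin{equation} \label{eq:dual}
Z(S)\cong\mathrm{Hom}(\gamma_2\Gamma/\gamma_3\Gamma,\C).
\end{equation}

A \emph{quadratic relation} for a family $f$ is a non-zero tuple $(\eta_1,\dots,\eta_r)$ in $Z(S_1)\oplus\dots\oplus Z(S_r)$ such that
\begin{equation} \label{eq:rel}
f_1^*\eta_1+\dots+f_r^*\eta_r=0\quad\text{in } H^1(X)\otimes H^1(X).
\end{equation}
We first show that such a relation imposes an equation on $G(f)$. The functions in the next statement are iterated integrals in the sense of Chen \cite{Ch}.

\begin{prop} \label{pro:iter}
Let $(\eta_1,\dots,\eta_r)$ be a quadratic relation for $f$. Then there exist functions $I_i\colon\Gamma_i\to\C$ such that
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item \label{it:cocycle} $I_i(ab)=I_i(a)+I_i(b)+\eta_i(a,b)$ for all $a,b\in\Gamma_i$;
\item \label{it:sum} $I_1(g_1)+\dots+I_r(g_r)=0$ for all $(g_1,\dots,g_r)\in G(f)$.
\end{enumerate}
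\end{prop}

\begin{proof}
Write $\eta_i=\sum_t\alpha_{it}\otimes\beta_{it}$. The $2$-form $\sum_t\alpha_{it}\wedge\beta_{it}$ on $S_i$ has integral $0$, so it equals $dd^cu_i$ for a smooth function $u_i\colon S_i\to\C$. Let $o_i$ be the base point of the universal cover $\widetilde S_i$, and let $A_{it}$ be the primitive of $\alpha_{it}$ on $\widetilde S_i$ that vanishes at $o_i$. Then
\[ \theta_i:=\sum_tA_{it}\beta_{it}-d^cu_i \]
is a closed form on $\widetilde S_i$. Let $\Theta_i$ be its primitive vanishing at $o_i$, and define $I_i(a):=\Theta_i(ao_i)$.

\ref{it:cocycle} Since $A_{it}\circ a=A_{it}+\alpha_{it}(a)$, we have $a^*\theta_i=\theta_i+\sum_t\alpha_{it}(a)\beta_{it}$. Integrating from $o_i$ to $bo_i$ gives $I_i(ab)-I_i(a)=I_i(b)+\eta_i(a,b)$.

\ref{it:sum} Let $o$ be the base point of the universal cover $\widetilde X$, and let $\widetilde f_i\colon\widetilde X\to\widetilde S_i$ be the lift of $f_i$ with $\widetilde f_i(o)=o_i$. By our identification of classes with forms, \eqref{eq:rel} is an identity between tensors of $1$-forms. We apply two bilinear maps to it.

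The map $(\alpha,\beta)\mapsto\alpha\wedge\beta$ gives $dd^c\sum_iu_i\circ f_i=0$. As $X$ is compact, the function $\sum_iu_i\circ f_i$ is constant by the maximum principle. The map that sends $(\alpha,\beta)$ to $A\beta$, where $A$ is the primitive of $\alpha$ on $\widetilde X$ vanishing at $o$, gives $\sum_{i,t}\widetilde f_i^{\,*}(A_{it}\beta_{it})=0$. Together these show that $\sum_i\widetilde f_i^{\,*}\theta_i=0$. Hence $\sum_i\Theta_i\circ\widetilde f_i=0$, and evaluation on the orbit of $o$ yields \ref{it:sum}.
\end{proof}

\begin{cor} \label{cor:power}
Let $(\eta_1,\dots,\eta_r)$ be a quadratic relation for $f$ with $\eta_j\neq0$, and let $\Delta$ have finite index in $\Gamma_j$. Then there exists $z\in[\Delta,\Delta]$ such that no positive power of $z$ lies in $G(f)$.
\end{cor}

\begin{proof}
Since $\eta_j$ is additive in each argument, we find $a,b\in\Delta$ with $\eta_j(a,b)\neq0$. Let $z:=aba^{-1}b^{-1}$, and note that $\eta_j(z,\cdot)=0$. By Proposition \ref{pro:iter}\ref{it:cocycle} we have $I_j(ab)=I_j(zba)=I_j(z)+I_j(ba)$, and therefore $I_j(z)=2\eta_j(a,b)$. Further $I_j(z^m)=mI_j(z)\neq0$ for $m\geq1$, while $I_i(1)=0$ for all $i$. So $z^m\notin G(f)$ by Proposition \ref{pro:iter}\ref{it:sum}.
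\end{proof}

The commutator theorem now shows that there is no other obstruction.

\begin{thm} \label{thm:criterion}
For an independent family $f$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item \label{it:coab} $G(f)$ is virtually coabelian;
\item \label{it:all} no finite cover of $f$ has a quadratic relation;
\item \label{it:some} some conilpotent finite cover of $f$ has no quadratic relation.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{it:coab}$\Rightarrow$\ref{it:all} Suppose that $[\Delta_i,\Delta_i]\leq G(f)$ for subgroups $\Delta_i$ of finite index, and that a finite cover $f'$ has a quadratic relation with $\eta_j\neq0$. Corollary \ref{cor:power}, applied to $f'$ and $\Delta_j\cap\pi_1(S_j')$, gives $z\in G(f)$ with no positive power in $G(f')$. This is impossible because $G(f')$ has finite index in $G(f)$.

\ref{it:all}$\Rightarrow$\ref{it:some} This follows from Lemma \ref{lem:cover}.

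\ref{it:some}$\Rightarrow$\ref{it:coab} We may replace $f$ by the cover in question. Let $G:=G(f)$ and
\[ L_k:=(\gamma_k\Pi/\gamma_{k+1}\Pi)\otimes\C=\bigoplus_{i=1}^rL_{k,i},\quad\text{where } L_{k,i}:=(\gamma_k\Gamma_i/\gamma_{k+1}\Gamma_i)\otimes\C. \]
Let $M_k\leq L_k$ be the span of the image of $G\cap\gamma_k\Pi$. We claim that
\begin{equation} \label{eq:ML}
M_k=L_k\quad\text{for all } k\geq2.
\end{equation}
By \eqref{eq:dual}, a linear form on $L_2$ is a tuple $(\eta_1,\dots,\eta_r)\in\bigoplus_iZ(S_i)$. It vanishes on the commutators of elements of $G$ exactly when \eqref{eq:rel} holds. Since there is no quadratic relation, $M_2=L_2$.

Now assume $M_k=L_k$. The space $L_{k+1,i}$ is spanned by the brackets $[x,a]$ with $x\in L_{k,i}$ and $a\in\Gamma_i$. As $G$ is subdirect, there is $g\in G$ with $p_i(g)=a$. Since $x$ is trivial in all other coordinates, $[x,a]=[x,g]\in M_{k+1}$. This proves \eqref{eq:ML}.

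Each $\gamma_k\Pi/\gamma_{k+1}\Pi$ is finitely generated abelian. So for $k\geq2$ the image of $G\cap\gamma_k\Pi$ in it has finite index by \eqref{eq:ML}. Because $\gamma_c\Pi\leq G$ for some $c$, descending induction on $k$ shows that $G\cap\gamma_2\Pi$ has finite index in $\gamma_2\Pi$. The subgroup $G\cap\Gamma_i$ is normal in $\Gamma_i$, and the finitely generated group $\Gamma_i/(G\cap\Gamma_i)$ therefore has finite commutator subgroup. Hence its centre has finite index. The preimage $\Delta_i$ of this centre satisfies $[\Delta_i,\Delta_i]\leq G$.
\end{proof}

\section{Few factors} \label{sec:few}

Two positive results on \eqref{eq:question} are relevant here:
\begin{enumerate}[label=\textsf{(K\arabic*)}, leftmargin=12mm]
\item \label{K1} A subdirect product of $r\leq2n-1$ surface groups whose projection to any $n$ factors has finite index is virtually coabelian (Kuckuck \cite{Ku}).
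\item \label{K2} For $r=3$, the virtually coabelian subgroups that occur as $G(f)$ can be described explicitly (Llosa Isenrich \cite{LI2}).
\end{enumerate}
For $n$-independent families we improve the bound in \ref{K1} from $2n-1$ to $3n-2$. For $n=2$ this goes one factor beyond the range of \ref{K2}.

For a family $f$ and $J\subseteq\{1,\dots,r\}$, let $R_J$ be the space of tuples $(\omega_i)_{i\in J}$ of holomorphic $1$-forms $\omega_i$ on $S_i$ with $\sum_{i\in J}f_i^*\omega_i=0$. The next lemma is the classical bound of Bol and Chern for the rank of a web; see \cite{PP}. We recall its proof.

\begin{lem} \label{lem:web}
If $f$ is $n$-independent and $|J|=s$, then
\[ \dim R_J\leq\sum_{k\geq1}\max\{0,\,s-k(n-1)-1\}. \]
\end{lem}

\begin{proof}
Choose $x\in X$ at which any $n$ or fewer of the $f_i$ have linearly independent differentials. Let $z_i$ be a local coordinate centred at $f_i(x)$, and let $\ell_i$ be the differential of $z_i\circ f_i$ at $x$.

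Any $k(n-1)+1$ or fewer of the powers $\ell_i^k$ are linearly independent. Indeed, single out one of these forms $\ell_j$ and divide the others into $k$ sets of size at most $n-1$. For each set choose a vector that is killed by the set but not by $\ell_j$. Differentiation along these $k$ vectors kills every power under consideration except $\ell_j^k$.

For $k\geq1$, let $R^k\leq R_J$ consist of the tuples in which each $\omega_i$ has a local primitive $a_iz_i^k+O(z_i^{k+1})$. The pullbacks of these primitives add up to $0$, so $\sum_ia_i\ell_i^k=0$. Hence $\dim R^k/R^{k+1}\leq\max\{0,s-k(n-1)-1\}$. The claim follows since $R^1=R_J$ and $\bigcap_kR^k=0$.
\end{proof}

\begin{thm} \label{thm:few}
Let $f$ be an $n$-independent family of $r\leq3n-2$ maps. Then $G(f)$ is virtually coabelian.
\end{thm}

\begin{proof}
Finite covers of $f$ satisfy the same hypothesis. So by Theorem \ref{thm:criterion} it suffices to show that $f$ has no quadratic relation. Suppose it has one.

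Let $W_i$ be the space of holomorphic $1$-forms on $S_i$. The space of solutions of \eqref{eq:rel} in $\bigoplus_iZ(S_i)$ is graded by Hodge type and is closed under complex conjugation. Thus there is a quadratic relation $(\eta_i)$ of type $(2,0)$ or $(1,1)$.

In the first case each $\eta_i$ is an antisymmetric tensor in $W_i\otimes W_i$. In the second case we identify $\eta_i$ with its component in $W_i\otimes\overline W_i$, and we may choose the relation so that all these components are Hermitian. In both cases every non-zero $\eta_i$ has rank at least $2$. This is clear for antisymmetric tensors. A Hermitian tensor of rank $1$ has the form $\pm\alpha\otimes\overline\alpha$, which is excluded because $\int_{S_i}\alpha\wedge\overline\alpha\neq0$.

Let $J:=\{i:\eta_i\neq0\}$, $s:=|J|\geq1$ and $W:=\bigoplus_{i\in J}W_i$. Then $\eta:=\sum_{i\in J}\eta_i$ is a block diagonal tensor of rank at least $2s$ in $W\otimes W$ or in $W\otimes\overline W$. Since $W/R_J$ embeds into $H^1(X)$, equation \eqref{eq:rel} says that $\eta$ lies in $R_J\otimes W+W\otimes R_J$ or in $R_J\otimes\overline W+W\otimes\overline R_J$, respectively. So its rank is at most $2\dim R_J$. Together with Lemma \ref{lem:web} and $s\leq3n-2$, this gives
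\[ s\leq\dim R_J\leq\max\{0,s-n\}+\max\{0,s-2n+1\}<s, \]
a contradiction.
\end{proof}

\begin{cor} \label{cor:kahler}
Every K\"ahler group that is a full subdirect product of at most four surface groups is virtually coabelian.
\end{cor}

\begin{proof}
Let $G=\pi_1(X)\leq\Gamma_1\times\dots\times\Gamma_r$ be such a group, where we may assume $r\geq2$. A finitely presented full subdirect product of surface groups is virtually surjective on pairs \cite{BM,BHMS}. So Lemma \ref{lem:comm} applies.

Fix $i$, and let $M:=G\cap\ker p_i$ and $N:=\prod_{j\neq i}\gamma_{r-1}\Delta_j\leq M$. The group $M/N$ embeds into a finitely generated virtually nilpotent group, so it is finitely generated. For $j\neq i$, the group $\gamma_{r-1}\Delta_j$ is finitely normally generated in the finitely generated group $\Delta_j\leq p_j(M)$. Hence it lies in a finitely generated subgroup of $M$. It follows that $M$ is finitely generated.

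By a theorem of Catanese \cite{Ca}, an epimorphism with finitely generated kernel from $\pi_1(X)$ onto a surface group is induced by a fibration of $X$ over a curve. Thus each $p_i|_G$ is induced by a fibration $f_i$, and $G=G(f)$. Since $G$ is full, $f_j$ does not factor through $f_i$ for $j\neq i$. So $f$ is independent, and Theorem \ref{thm:few} applies with $n=2$.
\end{proof}

The K\"ahler hypothesis cannot be dropped. The following example is of the kind constructed in \cite{BHMS}.

\begin{exa}
Let $H$ be the integral Heisenberg group with centre $C$. The tuples
\[ (a,\ ab,\ ab^2c,\ ab^3c^3)\qquad(a,b\in H,\ c\in C) \]
form a subdirect subgroup of $H^4$. It is virtually surjective on pairs and meets each factor trivially. Let $\Gamma$ be a surface group with an epimorphism onto $H$, and let $G\leq\Gamma^4$ be the preimage of this subgroup. Then $G$ is a finitely presented full subdirect product. It is not virtually coabelian, since the quotient of each factor by its intersection with $G$ is $H$.
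\end{exa}

\section{Fibrations of ball quotients} \label{sec:ball}

We now construct quadratic relations, using the notation of Subsection \ref{sub:ball}. We rely on two published results:
\begin{enumerate}[label=\textsf{(B\arabic*)}, leftmargin=12mm]
\item \label{B1} Let $\pi$ be an irreducible automorphic representation of $\U$ whose archimedean component has non-zero $(\mathfrak g,K_\infty)$-cohomology in degree $1$ with trivial coefficients. Then at every finite place $v$ that splits in $E$, the component $\pi_v$ is a subquotient of a representation of $\GL_3(F_v)$ induced from a character of a maximal parabolic subgroup. This is part of Rogawski's classification \cite[Theorem 13.3.6, Sections 14.6 and 15.3]{Ro}; see also the summary in \cite{Ma}.
\item \label{B2} Hirzebruch's surface \cite{Hi}, that is, the minimal resolution of the Kummer cover of $\PP^2$ of exponent $5$ branched along the complete quadrilateral, is a congruence ball quotient. Here $E=\Q(\zeta)$ for a primitive fifth root of unity $\zeta$, and $\Lambda$ is the principal congruence subgroup of level $(1-\zeta)^2$. This is due to Yamazaki and Yoshida \cite{YY}; see also \cite{AS}.
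\end{enumerate}

Translating holomorphic forms by elements of $\U(F)$ is a well-known way of producing new forms; see for instance \cite{Cl,LIP}. We need it to produce dependences instead. The following lemma compares a quadratic number of Hecke operators with a linear number of invariants.

Let $v$ be a finite place that splits in $E$, let $\cO$ be the ring of integers of $F_v$ with uniformizer $\varpi$, and let $K_v:=\GL_3(\cO)$.

\begin{lem} \label{lem:local}
Let $V_1,\dots,V_m$ be subquotients of smooth representations of $\GL_3(F_v)$ induced from characters of maximal parabolic subgroups. Let $u_s\in V_s$ be non-zero $K_v$-fixed vectors. Then there exist $r\geq1$, elements $g_1,\dots,g_r\in\SL_3(F_v)$ with distinct cosets $g_jK_v$, and non-zero $c_1,\dots,c_r\in\C$ such that
\[ \sum_{j=1}^rc_j\,g_ju_s\otimes g_ju_t=0\quad\text{for all } 1\leq s,t\leq m. \]
\end{lem}

\begin{proof}
For $n\geq1$, let $K(n)$ be the kernel of $K_v\to\GL_3(\cO/\varpi^n)$. Suppose that $V_s$ is a subquotient of the representation induced from the character $\chi$ of the parabolic subgroup $P$. By the Iwasawa decomposition, this induced representation restricts to $K_v$ as the representation induced from $\chi|_{P\cap K_v}$. The existence of $u_s$ forces $\chi$ to be trivial on $P\cap K_v$. So the $K_v$-module $V_s^{K(n)}$ embeds into the permutation module on the points, or on the lines, of the projective plane over $\cO/\varpi^n$.

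The group $K_v$ has $n+1$ orbits on pairs of points: the orbit of a pair is determined by the largest $d\leq n$ such that the two points coincide modulo $\varpi^d$. The same holds for lines. Hence both permutation characters have squared norm $n+1$. By the Cauchy--Schwarz inequality, the space
\[ T_n:=\bigoplus_{s,t}\bigl(V_s^{K(n)}\otimes V_t^{K(n)}\bigr)^{K_v} \]
has dimension at most $m^2(n+1)$.

Now consider the double cosets
\[ D=K_v\,\mathrm{diag}(\varpi^a,\varpi^b,\varpi^c)\,K_v,\qquad a\geq b\geq c,\quad a+b+c=0,\quad a-c\leq n. \]
They are distinct by the Cartan decomposition. They correspond to the pairs $(a-b,b-c)$ of non-negative integers that are congruent modulo $3$ and have sum at most $n$. So their number grows quadratically in $n$. For $g\in D$ we have $g^{-1}K(n)g\leq K_v$, and thus $gu_s\in V_s^{K(n)}$. Therefore
\[ w_D:=\Bigl(\sum_{gK_v\subseteq D}gu_s\otimes gu_t\Bigr)_{s,t}\in T_n. \]
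For large $n$ the vectors $w_D$ are linearly dependent. Each coset $gK_v\subseteq D$ has a representative in $\SL_3(F_v)$, because $\det g$ is a unit. Expanding a non-trivial dependence into single cosets, and omitting those with coefficient $0$, gives the result.
\end{proof}

For the next two statements, let $K=K_vK^v$ be a compact open subgroup of $\U(\Af)$, where $K^v$ is supported at the finite places other than $v$. Put $\Lambda:=\U(F)\cap K$.

\begin{prop} \label{pro:global}
There exist $r\geq1$, elements $\delta_1,\dots,\delta_r\in\SU(F)$ with distinct cosets $\delta_jK_v$ in $\GL_3(F_v)$, and non-zero $c_1,\dots,c_r\in\C$ such that
\[ \sum_{j=1}^rc_j\,\delta_j\omega\otimes\delta_j\omega'=0 \]
for all $\Lambda$-invariant holomorphic $1$-forms $\omega,\omega'$ on $\B$.
\end{prop}

\begin{proof}
Let $\cA$ be the space of functions $a$ from $\U(\Af)$ to the holomorphic $1$-forms on $\B$ that are right invariant under some compact open subgroup and satisfy $a(\delta x)=\delta a(x)$ for all $\delta\in\U(F)$. The group $\U(\Af)$ acts on $\cA$ by right translation. The fixed space $\cA^K$ is the finite-dimensional space of holomorphic $1$-forms on $\U(F)\backslash(\B\times\U(\Af)/K)$.

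By Matsushima's formula \cite[Chapter VII]{BW}, $\cA$ is a direct sum of finite parts of automorphic representations as in \ref{B1}. Each of them is a tensor product of its component at $v$ with a representation of the group at the other finite places. Hence $\cA^K$ has a basis $u_1,\dots,u_m$ such that each $u_s$ generates a $\GL_3(F_v)$-module $V_s$ of the kind required in Lemma \ref{lem:local}. That lemma and bilinearity give
\begin{equation} \label{eq:adelic}
\sum_{j=1}^rc_j\,g_ja\otimes g_ja'=0\quad\text{for all } a,a'\in\cA^K.
\end{equation}

By strong approximation we can choose $\delta_j\in\SU(F)\cap g_jK$. Then $\delta_jK_v=g_jK_v$ in $\GL_3(F_v)$, and for $a\in\cA^K$ we have
\[ (g_ja)(1)=a(g_j)=a(\delta_j)=\delta_ja(1). \]
Every $\Lambda$-invariant holomorphic $1$-form $\omega$ equals $a(1)$ for some $a\in\cA^K$: define $a(\delta k):=\delta\omega$ for $\delta\in\U(F)$ and $k\in K$, and let $a$ vanish outside $\U(F)K$. The claim follows by evaluating both tensor factors in \eqref{eq:adelic} at $1$.
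\end{proof}

Next we check that different cosets lead to independent maps.

\begin{lem} \label{lem:distinct}
Let $\omega\neq0$ be a $\Lambda$-invariant holomorphic $1$-form on $\B$. If $\delta\in\SU(F)$ satisfies $\omega\wedge\delta\omega=0$, then $\delta\in K_v$.
\end{lem}

\begin{proof}
For non-zero holomorphic $1$-forms on $\B$, having wedge product $0$ is an equivalence relation. So
\[ L:=\{g\in\SU(2,1):\omega\wedge g\omega=0\} \]
is a closed subgroup of $\SU(2,1)$. It contains the cocompact lattice $\Lambda_1:=\Lambda\cap\SU(F)$. By the Borel density theorem the Lie algebra of $L$ is an ideal of $\mathfrak{su}(2,1)$. Thus $L$ is discrete or equal to $\SU(2,1)$. In the second case, the stabilizer of a point $x$ with $\omega_x\neq0$ would preserve the line $\ker\omega_x$, although it acts irreducibly on the tangent space. So $L$ is discrete, and $\Lambda_1$ has finite index in $L$.

By strong approximation the closure of $\Lambda_1$ in $\SL_3(F_v)$ is $\SL_3(\cO)$. Hence the closure of $L\cap\SU(F)$ in $\SL_3(F_v)$ is a compact subgroup containing $\SL_3(\cO)$. Since $\SL_3(\cO)$ is a maximal compact subgroup, we obtain $\delta\in\SL_3(\cO)\leq K_v$.
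\end{proof}

\begin{thm} \label{thm:main}
Let $Y$ be a congruence ball quotient with a non-constant holomorphic map to a curve of genus at least $2$. Then some finite unramified cover $X$ of $Y$ has an independent family $f$ of fibrations with a quadratic relation. The group $G(f)$ is a finitely presented full subdirect product of surface groups and is not virtually coabelian.
\end{thm}

\begin{proof}
After passing to a finite cover, we may assume $Y=\Lambda\backslash\B$ with $\Lambda=\U(F)\cap K$, where $K$ is a product of local subgroups. For all but finitely many split places $v$, the factor of $K$ at $v$ is $\GL_3(\cO)$ under a suitable identification of $\U(F_v)$ with $\GL_3(F_v)$. Fix such a place, and take $\delta_j$ and $c_j$ from Proposition \ref{pro:global}.

Let $\phi\colon\B\to S$ be the lift of the given map $Y\to S$. Choose linearly independent holomorphic $1$-forms $\alpha,\beta$ on $S$, and put $\omega:=\phi^*\alpha$ and $\omega':=\phi^*\beta$. These are non-zero and $\Lambda$-invariant, so Proposition \ref{pro:global} forces $r\geq2$. The group
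\[ \Lambda':=\Lambda\cap\bigcap_{j=1}^r\delta_j\Lambda\delta_j^{-1} \]
has finite index in $\Lambda$. Let $X:=\Lambda'\backslash\B$. Each $\phi\circ\delta_j^{-1}$ descends to a map $X\to S$. Its Stein factorization consists of a fibration $f_j\colon X\to S_j$ and a finite map $S_j\to S$. In particular $S_j$ has genus at least $2$. The pullbacks $\alpha_j,\beta_j$ of $\alpha,\beta$ to $S_j$ are linearly independent, and
\[ f_j^*\alpha_j=\delta_j\omega,\qquad f_j^*\beta_j=\delta_j\omega'. \]

For $i\neq j$ we have $\delta_i^{-1}\delta_j\notin K_v$. So $\delta_i\omega\wedge\delta_j\omega\neq0$ by Lemma \ref{lem:distinct}. Hence $(f_i,f_j)$ has rank $2$ somewhere and is onto. Thus $f=(f_1,\dots,f_r)$ is independent.

Define
\[ \eta_j:=c_j(\alpha_j\otimes\beta_j-\beta_j\otimes\alpha_j)\neq0. \]
Two holomorphic $1$-forms on a curve have wedge product $0$, so $\eta_j\in Z(S_j)$. Proposition \ref{pro:global}, applied to $(\omega,\omega')$ and to $(\omega',\omega)$, shows that $\sum_jf_j^*\eta_j=0$. So $f$ has a quadratic relation, and $G(f)$ is not virtually coabelian by Theorem \ref{thm:criterion}.

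Finally, $G(f)$ is subdirect because the $f_j$ are fibrations. It is virtually surjective on pairs, hence finitely presented, and it is full by Lemma \ref{lem:comm}.
\end{proof}

The hypothesis of the theorem can be met, and so the answer to \eqref{eq:question} is negative.

\begin{exa} \label{exa:hirz}
Let $Y$ be Hirzebruch's surface, which is a congruence ball quotient by \ref{B2}. Its function field is obtained from that of $\PP^2$ by adjoining fifth roots of the quotients of the six linear forms that define the quadrilateral. The three forms vanishing at a triple point can be scaled so that $l_1+l_2+l_3=0$. Then
\[ \bigl(\sqrt[5]{l_1/l_3}:\sqrt[5]{l_2/l_3}:1\bigr) \]
is a dominant rational map from $Y$ to the Fermat quintic curve, which has genus $6$. It is holomorphic because $Y$ is smooth and the target has positive genus. So Theorem \ref{thm:main} applies to $Y$.
\end{exa}

The same phenomenon occurs for smooth subvarieties, the setting of the second question of Delzant and Gromov.

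\begin{cor} \label{cor:smooth}
There exists a smooth connected projective surface $V$ in a product of curves of genus at least $2$ such that $V$ projects onto any two factors, and the image of $\pi_1(V)$ in the product of the surface groups is not virtually coabelian.
\end{cor}

\begin{proof}
Take $X$ and $f$ from Theorem \ref{thm:main} and Example \ref{exa:hirz}. Embed $X$ in a projective space and choose five general pencils of hyperplane sections. Their base loci are finite, reduced and disjoint. So the closure $\widehat X\subseteq X\times(\PP^1)^5$ of their graph is the blow-up of $X$ in the base points, and is smooth.

The subschemes of $X$ of length $2$ form a $4$-dimensional family. For each of them, the pencils that meet it in a base point or are constant on it form a proper closed set. By counting dimensions, every such subscheme is separated by one of our five pencils. Hence $\widehat X\to(\PP^1)^5$ is an embedding. Also, at a general point of $X$ the differentials of the $f_j$ and of the five pencils are pairwise independent.

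Choose finite maps $C_k\to\PP^1$ from curves of genus at least $2$, for $k=1,\dots,5$. After composing them with general automorphisms of $\PP^1$, the preimage of $\widehat X$ in $C_1\times\dots\times C_5$ is a smooth surface by Kleiman's transversality theorem \cite{Kl}. Let $V$ be one of its components. It maps onto $X$. Adding the compositions $V\to X\to S_j$ as further coordinates embeds $V$ in $\prod_jS_j\times\prod_kC_k$, and the coordinate projections form an independent family. The quadratic relation for $f$, extended by zeros, is a quadratic relation for this family. Now Theorem \ref{thm:criterion} applies.
\end{proof}

In Theorem \ref{thm:main} the group $\pi_1(X)$ is hyperbolic, whereas $G(f)$ is full and therefore contains $\Z^2$. So the two groups are not isomorphic, and we do not know whether $G(f)$ is K\"ahler. This leaves the following open:

\begin{prob}
Is there a K\"ahler group that is a full subdirect product of $r\geq5$ surface groups and is not virtually coabelian?
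\end{prob}

For independent families of fibrations, the quotients $\Gamma_i/(G(f)\cap\Gamma_i)$ are virtually nilpotent by Lemma \ref{lem:comm}. Theorem \ref{thm:main} shows that they need not be virtually abelian.

\begin{prob}
Is there a constant $c$ such that these quotients are always virtually nilpotent of class at most $c$? What is the least $r\geq5$ for which \eqref{eq:question} has a negative answer?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AS} I. Agol and M. Stover, \emph{Congruence RFRS towers}, Ann. Inst. Fourier \textbf{73} (2023), 307--333.

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BHMS} M. R. Bridson, J. Howie, C. F. Miller III and H. Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. \textbf{135} (2013), 891--933.

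\bibitem{BM} M. R. Bridson and C. F. Miller III, \emph{Structure and finiteness properties of subdirect products of groups}, Proc. Lond. Math. Soc. \textbf{98} (2009), 631--651.

\bibitem{Ca} F. Catanese, \emph{Fibred K\"ahler and quasi-projective groups}, Adv. Geom. (2003), suppl., S13--S27.

\bibitem{Ch} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{Cl} L. Clozel, \emph{Produits dans la cohomologie holomorphe des vari\'et\'es de Shimura}, J. Reine Angew. Math. \textbf{430} (1992), 69--83.

\bibitem{DG} T. Delzant and M. Gromov, \emph{Cuts in K\"ahler groups}, in: Infinite groups: geometric, combinatorial and dynamical aspects, Progr. Math. 248, Birkh\"auser, 2005, 31--55.

\bibitem{DPS} A. Dimca, \c{S}. Papadima and A. I. Suciu, \emph{Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. \textbf{629} (2009), 89--105.

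\bibitem{Hi} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Ku} B. Kuckuck, \emph{Subdirect products of groups and the $n$-$(n+1)$-$(n+2)$ conjecture}, Q. J. Math. \textbf{65} (2014), 1293--1318.

\bibitem{LI1} C. Llosa Isenrich, \emph{K\"ahler groups and subdirect products of surface groups}, Geom. Topol. \textbf{24} (2020), 971--1017.

\bibitem{LI2} C. Llosa Isenrich, \emph{Complex hypersurfaces in direct products of Riemann surfaces}, Algebr. Geom. Topol. \textbf{24} (2024), 1467--1486.

\bibitem{LIP} C. Llosa Isenrich and P. Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. \textbf{235} (2024), 233--254.

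\bibitem{Ma} S. Marshall, \emph{Endoscopy and cohomology growth on $U(3)$}, Compos. Math. \textbf{150} (2014), 903--910.

\bibitem{MR} P. Mayr and N. Ru\v{s}kuc, \emph{Generating subdirect products}, J. Lond. Math. Soc. \textbf{100} (2019), 404--424.

\bibitem{PP} J. V. Pereira and L. Pirio, \emph{An invitation to web geometry}, IMPA Monographs 2, Springer, 2015.

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Ro} J. D. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. 123, Princeton Univ. Press, 1990.

\bibitem{YY} T. Yamazaki and M. Yoshida, \emph{On Hirzebruch's examples of surfaces with $c_1^2=3c_2$}, Math. Ann. \textbf{266} (1984), 421--431.

\end{thebibliography}

\end{document}
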